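\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{nntheorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{nnexample}{Example}
\newtheorem*{nnremark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\slt}{\mathfrak{sl}_2}
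\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathrm d}
\newcommand{\blup}{\mathrm{Blup}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Resolutions of Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the singular foliation of a smooth twisted Dirac structure can be made regular by a modification, that is, by a proper smooth map which is a diffeomorphism between dense open sets. Locally, this is possible precisely when the isotropy Lie algebras have constant rank and are sums of a compact Lie algebra and copies of $\slt(\CC)$. The factors $\slt(\CC)$ are resolved by a flat, spiralling variant of the real blowup. If the Jacobian of the modification is nowhere flat, as it is for iterated blowups and for analytic maps, then these factors cannot occur and the result is global: a resolution exists precisely when the isotropy Lie algebras are compact of constant rank. In that case the Dirac structure is locally linearisable, finitely many projective blowups resolve it, and every resolution factors through the Weyl resolution of Crainic, Fernandes and Mart\'inez Torres.
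\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A twisted Dirac structure $L\subseteq TM\oplus T^*M$ decomposes the manifold $M$ into presymplectic leaves, whose dimension in general jumps. These are the leaves of the singular foliation
\[\F:=\mathrm{pr}_{TM}(\Gamma^\infty(L)).\]
To first order, the singularity at a point $q$ is described by the \emph{isotropy Lie algebra} $\g_q:=L_q\cap T_q^*M$.

It is natural to try to remove the singularities by blowing up. For one real projective blowup, M\u{a}rcu\c{t}, Sch\"u\ss ler and Zambon found that there is very little room to do so.

\begin{nntheorem}[\cite{MSZ}]
Let $N\subseteq M$ be a connected, closed, embedded submanifold of codimension $>1$. Then $L$ lifts to $\blup(M,N)$ exactly in the following cases: $N$ is a transversal; $N$ is invariant and each conormal Lie algebra is abelian or the diagonal semi-direct product $\RR\ltimes\RR^n$; $N$ is invariant and each conormal Lie algebra is $\mathfrak{so}(3)$.
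\end{nntheorem}

For instance, blowing up the origin makes the foliation of $\mathfrak{so}(3)^*$ regular. Other maps can do more: Crainic, Fernandes and Mart\'inez Torres \cite{CFM} associate to any Poisson manifold of proper type a regular Dirac manifold, called its \emph{Weyl resolution}. In this paper we place no restriction on how the map is constructed.

A \emph{modification} of $M$ is a proper smooth map $p\colon\tilde M\to M$ which is a diffeomorphism over a dense open set $U\subseteq M$ with dense preimage. It is a \emph{resolution} of $L$ if every $X\in\F$ is $p$-related to a vector field $\tilde X$ on $\tilde M$, and these vector fields span a distribution of constant rank. Then $L$ lifts to a regular twisted Dirac structure on $\tilde M$, and $p$ is a forward Dirac map (Lemma \ref{lem:lift}). A modification has \emph{finite order} if its Jacobian determinant has non-zero Taylor series at every point. Compositions of blowups and real analytic modifications have finite order. Our question is:

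\medskip
\emph{Which twisted Dirac structures admit a resolution?}
\medskip

We call a Lie algebra \emph{compact} if it is the Lie algebra of a compact group, so it may have a centre. The \emph{rank} $\rk\g$ of a reductive Lie algebra is the dimension of a Cartan subalgebra. We regard $\slt(\CC)$ as a real Lie algebra, of rank two.

\begin{maintheorem}
Let $L$ be a twisted Dirac structure on a connected manifold $M$.
\begin{enumerate}
\item[(1)] Every point has a neighbourhood over which $L$ admits a resolution if and only if each isotropy Lie algebra is isomorphic to a direct sum
\[\fk\oplus\slt(\CC)^{\oplus l},\qquad \fk\text{ compact},\quad l\geq0,\]
and all of them have the same rank.
\item[(2)] The following are equivalent.
\begin{enumerate}
\item[(a)] $L$ admits a resolution of finite order.
\item[(b)] $L$ is resolved by a finite sequence of real projective blowups, whose centres are invariant for the successive lifts of $\F$.
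\item[(c)] The isotropy Lie algebras are compact and have the same rank.
\item[(d)] Around each point, $L$ is isomorphic to the product of the linear Poisson structure on the dual of a compact Lie algebra with a Dirac manifold $(Z,TZ)$.
\end{enumerate}
\item[(3)] If the conditions in (2) hold, then
\[\hat M:=\{(q,\ft)\colon q\in M,\ \ft\subseteq\g_q\text{ a maximal abelian subalgebra}\}\longrightarrow M\]
is a resolution of finite order. Every resolution of $L$, of finite order or not, factors through it by a unique smooth map.
\end{enumerate}
\end{maintheorem}

\begin{nnexample}
The dual $\g^*$ of a Lie algebra admits a resolution if and only if $\g\simeq\fk\oplus\slt(\CC)^{\oplus l}$ with $\fk$ compact; here the resolution is global (Example \ref{ex:sl2C}). Thus $\mathfrak{su}(3)^*$ is resolved by successive blowups, although by \cite{MSZ} the Dirac structure does not lift to the first of them. The manifold $\slt(\CC)^*$ has a smooth resolution, but no analytic one. Neither $\slt(\RR)^*$ nor $\mathfrak{sl}_3(\CC)^*$ has any.
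\end{nnexample}

\begin{nnremark}
Two limits of the statement should be noted. First, when factors $\slt(\CC)$ are present, we do not claim that the local resolutions can be glued. Second, a resolution makes the lift of $\F$ itself regular, and this asks for more than a regular lift of $L$. For example, $(x\partial_y-y\partial_x)\wedge\partial_z$ lifts to a regular Poisson structure on the blowup of the $z$-axis, but the lifts of its Hamiltonian vector fields drop rank along the divisor. Lifts which enlarge the foliation in this way are not classified here.
\end{nnremark}

\noindent{\bf Outline of the paper and intermediate results.}
Section \ref{sec:mod} collects elementary properties of resolutions and reduces local questions to zeros of Poisson structures. The main difficulty afterwards is that a smooth modification may be flat along its exceptional set, so that it cannot be studied through Taylor series. In Section \ref{sec:red} we use a volume estimate instead, and obtain the following.

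\begin{nntheorem}[\ref{thm:reductive}]
If $L$ has a resolution with leaves of dimension $d$, then every isotropy Lie algebra is reductive of rank $\dim M-d$.
\end{nntheorem}

Poisson structures with reductive isotropy need not be smoothly linearisable. Section \ref{sec:nf} provides two weaker normal forms, which suffice for our purposes. In Section \ref{sec:factors} we combine them with an index argument on a surface.

\begin{nntheorem}[\ref{thm:factors}]
If $L$ has a resolution, then every non-compact simple ideal of an isotropy Lie algebra is isomorphic to $\slt(\CC)$.
\end{nntheorem}

In Section \ref{sec:constr} we introduce the spiral blowup and construct local resolutions in all remaining cases, which completes part (1). Parts (2) and (3) are proven in Section \ref{sec:finite}, by means of a fixed point theorem for modifications of finite order.

\bigskip
\noindent{\bf Relation to the literature.}
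The question grew out of \cite{MSZ}, which extends Polishchuk's criterion for Poisson blowups \cite{Pol}. Lapointe, Matviichuk, Pym and Zupancic \cite{LMPZ} use weighted blowups for a related purpose, namely to reduce the singularities of Poisson subvarieties of threefolds. Obstructions to other kinds of desingularisation, by symplectic manifolds and by symplectic Lie algebroids, appear in \cite{Las} and \cite{Ran}.

The space $\hat M$ is the Weyl resolution of \cite{CFM}. Desingularisation by successive blowups is classical for compact group actions \cite[\S2.9]{DK}, and was extended to proper groupoids in \cite{PTW}. The existence statements in (2) and (3) follow quickly from these constructions and from the theorem of Monnier and Zung \cite{MZ}, which generalises Conn's linearisation theorem \cite{Conn}. What is new here is their converse, the universal property, and both directions of (1). The converse is comparable to Lytchak's characterisation of the singular Riemannian foliations which admit a geometric resolution \cite{Lyt}. The map to $\hat M$ records limits of isotropy Lie algebras, as in the Nash blowup of Mohsen \cite{Moh} and Louis \cite{Lou}.

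Several techniques are borrowed. The volume estimate uses Yomdin's method of polynomial approximation on small cubes \cite{Yom}. Section \ref{sec:nf} adapts arguments of Nijenhuis and Richardson \cite{NR}, Wade \cite{Wade}, and Sternberg, in the form given by Nelson \cite{Nel}. The vector field in Lemma \ref{lem:cone} is a rescaling of the gradient of the norm along adjoint orbits; a flow of this kind is used by M\u{a}rcu\c{t} and Zeiser in their study of $\slt(\CC)$ \cite{MaZe}. Proposition \ref{prop:fixed} is modelled on Borel's fixed point theorem.

\section{Modifications and resolutions}\label{sec:mod}

In this section we fix conventions and record two simple lemmas. Manifolds are Hausdorff, second countable and without boundary. For Dirac structures and blowups we follow \cite[\S\S2--3]{MSZ}. In particular, isomorphisms of twisted Dirac structures include gauge transformations; these change neither $\F$ nor the isotropy Lie algebras. We write $X_f=\{f,\cdot\}$ for Hamiltonian vector fields. A tensor is \emph{flat} along a set if its Taylor series vanishes at each point of the set.

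A modification is surjective, since its image is closed and dense. Lifts of vector fields are unique when they exist, and a composition of modifications is a modification. A vector field tangent to $N$ lifts to $\blup(M,N)$, and its lift is tangent to the divisor. In the standard charts one sees that the lift of a vector field which is flat along $N$ is flat along the divisor.

If $p$ is a resolution, then the lifts of $\F$ span a regular foliation $\tilde\F$. They define an action of the Lie algebroid $L$ on $\tilde M$, with surjective anchor
\[\rho\colon p^*L\longrightarrow T\tilde\F.\]
Here $p^*L$ denotes the pullback vector bundle.

\begin{lemma}\label{lem:lift}
Let $p$ be a resolution of an $H$-twisted Dirac structure $L$. Then $L$ lifts to a $p^*H$-twisted Dirac structure with foliation $\tilde\F$, and $p$ is a forward Dirac map. For each $z\in\tilde M$, the kernel of $\rho_z$ is an abelian subalgebra of $\g_{p(z)}$.
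\end{lemma}

\begin{proof}
For $a=(X,\alpha)$ and $b=(Y,\beta)$ in $L_{p(z)}$, set
\begin{equation}\label{eq:omega}
\omega(\rho a,\rho b):=\alpha(Y)=-\beta(X).
\end{equation}
Since $\rho b=0$ implies $Y=Tp(\rho b)=0$, this defines a smooth $2$-form on $T\tilde\F$. Let $\tilde L$ be the Lagrangian subbundle of pairs $(W,\eta)$ with $W\in T\tilde\F$ and $\eta|_{T\tilde\F}=\mathrm i_W\omega$. It contains $(\rho a,(Tp)^*\alpha)$. Hence $L_{p(z)}\subseteq p_!\tilde L_z$, and the two Lagrangian subspaces coincide. In particular $\tilde L$ corresponds to $L$ over $U$, and so it is involutive by density.

The kernel of $\rho$ is a smooth bundle of Lie algebras. Over $U$ it is the isotropy bundle of a regular Dirac structure, which is abelian. By continuity it is abelian everywhere.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $p$ be a modification of $T\times(-1,1)$ to which the coordinate vector field $\partial_s$ of the second factor lifts. Then $p$ is isomorphic to $p'\times\mathrm{id}$, where $p'\colon p^{-1}(T\times\{0\})\to T$ is a modification. If $p$ has finite order, so does $p'$.
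\end{lemma}

\begin{proof}
The function $s\circ p$ has derivative $1$ along the lift of $\partial_s$. By properness, a trajectory of the lift exists as long as its projection does. So the flow gives the product decomposition. The largest open set over which $p'\times\mathrm{id}$ is a diffeomorphism is the product of the corresponding set for $p'$ with $(-1,1)$, and the two maps have the same Jacobian. The claims follow.
\end{proof}

By Blohmann's splitting theorem \cite{Blo} (see \cite[\S3.3]{MSZ} for the twisted case), $L$ is isomorphic around any point $q$ to a product $\mathrm{graph}(\pi)\times TZ$, where $\pi$ is a Poisson structure on a neighbourhood of $0\in\RR^n$ and $\pi(0)=0$. The isotropy Lie algebras of the product are those of $\pi$. By Lemma \ref{lem:slice}, $L$ has a resolution near $q$ if and only if $\pi$ has one near $0$. This correspondence preserves finite order and the codimension of the leaves.

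Hence, in local questions, we may assume that \emph{$M$ is a neighbourhood of $0\in\RR^n$ and $L$ is the graph of a Poisson structure $\pi$ vanishing at $0$}. We then write $\g$ for the isotropy Lie algebra at $0$, view its elements as linear functions, and shrink $M$ when needed.

\section{Reductivity of the isotropy}\label{sec:red}

The aim of this section is the following obstruction.

\begin{theorem}\label{thm:reductive}
If $L$ has a resolution with leaves of dimension $d$, then every isotropy Lie algebra is reductive of rank $\dim M-d$.
\end{theorem}

\subsection{A volume estimate}

Given weights $w_i>0$, we write $w_I=\sum_{i\in I}w_i$, and $|w|$ for the sum of all weights. All estimates are for $\delta\to0$.

\begin{lemma}\label{lem:yomdin}
Let $u\colon[0,1]^n\to\RR^r$ be smooth, let $\Delta$ be an $r\times r$ minor of its Jacobian matrix, and let $w_1,\dots,w_r>0$. For every $\varepsilon>0$,
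\[\int_{\{|u_i|\leq\delta^{w_i}\text{ for all }i\}}|\Delta|=O(\delta^{|w|-\varepsilon}).\]
\end{lemma}

\begin{proof}
Divide the cube into $\ell^n$ equal cubes, where $\ell=\lceil\delta^{-\varepsilon/n}\rceil$, and fix an integer $k>n|w|/\varepsilon$. On each small cube, the Taylor polynomial $P$ of $u$ of degree $k$ satisfies
\[\|u-P\|_{C^1}=O(\ell^{-k})=o(\delta^{|w|}),\]
uniformly in the cube. So for small $\delta$ the domain of integration lies in $\{|P_i|\leq2\delta^{w_i}\}$, and $\Delta$ differs from the corresponding minor $\Delta_P$ by $O(\delta^{|w|})$.

Fix the $n-r$ variables with respect to which no derivative is taken in $\Delta$. By B\'ezout's theorem, the resulting polynomial map $\RR^r\to\RR^r$ takes each value at most $k^r$ times on the set $\Delta_P\neq0$. By the area formula, the integral of $|\Delta_P|$ over $\{|P_i|\leq2\delta^{w_i}\}$ is at most $(4k)^r\delta^{|w|}$. Thus each small cube contributes $O(\delta^{|w|})$, and there are $O(\delta^{-\varepsilon})$ of them.
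\end{proof}

\begin{proposition}\label{prop:volume}
Let $\pi$ be a Poisson structure near $0\in\RR^n$ which has a resolution with leaves of dimension $d$. Let $w_1,\dots,w_n>0$ and $Q_\delta=\{|x_i|\leq\delta^{w_i}\text{ for all }i\}$. Then there is no $\gamma>0$ such that
\begin{equation}\label{eq:minors}
\sup_{Q_\delta}\big|\det(\{x_a,x_i\})_{a\in A,\,i\in I}\big|=O(\delta^{w_I+\gamma})
\end{equation}
for all sets $A,I$ of $d$ indices.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:minors} holds. Cover the compact set $p^{-1}(Q_{\delta_0})$, for some small $\delta_0$, by finitely many closed cubes in foliation charts $(s,t)\in\RR^d\times\RR^{n-d}$. On each of them, $\partial_{s_j}=\sum_ac_{ja}\tilde X_{x_a}$ with smooth coefficients. Writing $p_i=x_i\circ p$, we get
\[\frac{\partial p_i}{\partial s_j}=\sum_ac_{ja}\,\{x_a,x_i\}\circ p.\]
By the Cauchy--Binet formula, $\det(\partial p_I/\partial s)=O(\delta^{w_I+\gamma})$ on $p^{-1}(Q_\delta)$. Expanding the Jacobian of $p$ along the $s$-columns gives, on this set,
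\[|\det Tp|\leq\mathrm{const}\cdot\sum_I\delta^{w_I+\gamma}\,\big|\det(\partial p_{I^c}/\partial t)\big|.\]
Apply Lemma \ref{lem:yomdin} to the maps $p_{I^c}$, with $\varepsilon=\gamma/2$. Since $p$ is surjective, we obtain
\[2^n\delta^{|w|}=\mathrm{vol}(Q_\delta)\leq\sum_{\text{cubes}}\int_{p^{-1}(Q_\delta)}|\det Tp|=O(\delta^{|w|+\gamma/2}),\]
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reductive}}

Let $\g$ be a Lie algebra, with a maximal chain of ideals $0=\g^0\subsetneq\dots\subsetneq\g^k=\g$. Consider the completely reducible representation
\[V:=\Big(\bigoplus_j\g^j/\g^{j-1}\Big)^*.\]
Denote by $a(\g)$ the maximal dimension of an orbit in $V$, and by $b(\g)$ the maximal dimension of a coadjoint orbit. The latter is the maximal rank of the forms $B_\xi=\xi([\cdot,\cdot])$, $\xi\in\g^*$.

\begin{lemma}\label{lem:ab}
If $a(\g)\geq b(\g)$, then $\g$ is reductive and $a(\g)=b(\g)=\dim\g-\rk\g$.
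\end{lemma}

\begin{proof}
Complexifying changes neither number and keeps $V$ completely reducible, so we work over $\CC$. Let $\fr$ be the radical, and let $\fb\subseteq\g$ be the preimage of a Cartan subalgebra of $\g/\fr$. Then $\fb$ is solvable. Its nilradical $\fm$ consists of the elements which act nilpotently on $\fb$, and contains $[\fb,\fb]$. Put $c=\dim\g/\fb$ and $\ell=\dim\fb/\fm$. We prove three inequalities.

\emph{First, $a(\g)\leq c+\ell$.} By the Jordan--H\"older theorem, $V\simeq(\g/\fr)^*\oplus W$, where $W$ is dual to the sum of the composition factors of the $\g$-module $\fr$. The radical acts by scalars on each irreducible module, so $\fb$ acts diagonalisably on $W$. As $\fm$ acts nilpotently on $\fr\subseteq\fb$, it acts trivially on $W$. A generic point of $V$ is conjugate to a point $(\eta,\zeta)$ for which the stabiliser of $\eta$ is $\fb$. The stabiliser of such a point contains $\fm$.

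\emph{Second, $b(\g)\geq c+b(\fb)$.} View $\eta$ as an element of $\g^*$, so that $\ker B_\eta=\fb$. For $\xi\in\g^*$ and small $t\neq0$, the rank of $B_\eta+tB_\xi$ is at least $c$ plus the rank of $B_\xi|_\fb$.

\emph{Third, $b(\fb)\geq2\ell$.} The abelian Lie algebra $\fb/\fm$ acts on $(\fm/[\fm,\fm])^*$. An element of $\fb$ killed by all weights of this module acts nilpotently on $\fm/[\fm,\fm]$, hence on $\fm$ and on $\fb$, and so lies in $\fm$. Choose one eigenvector for each distinct weight, and extend their sum to an element $\xi\in\fb^*$. Then $\fm$ is isotropic for $B_\xi$, and the induced map $\fb/\fm\to\fm^*$ is injective. So $B_\xi$ has rank at least $2\ell$.

Together with the hypothesis, this gives
\[c+\ell\geq a(\g)\geq b(\g)\geq c+b(\fb)\geq c+2\ell.\]
Hence $\ell=0$ and $b(\fb)=0$, so $\fb$ is abelian. The centraliser of $\fr$ is then an ideal containing $\fb$, and therefore equals $\g$. Thus $\g$ is reductive, $\fb$ is a Cartan subalgebra, and $a(\g)=b(\g)=c$.
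\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reductive}]
We reduce to a Poisson structure vanishing at $0\in\RR^n$. As $p$ is surjective, $\pi$ has rank at most $d$ everywhere. The same holds for its linear part $\lim_{t\to0}t^{-1}\pi(tx)$, so $b(\g)\leq d$.

Take as coordinates a basis $x_1,\dots,x_n$ of $\g$ adapted to the chain of ideals. Set $\gamma=1/(k+1)$, and $w_i=2-j\gamma$ for $x_i\in\g^j\setminus\g^{j-1}$. Let $\lambda_{ai}$ be the part of the linear function $[x_a,x_i]$ which involves only coordinates of weight $w_i$. Its other terms have weight at least $w_i+\gamma$. Since all weights lie in $[1,2-\gamma]$, on $Q_\delta$ we have
\[\{x_a,x_i\}=\lambda_{ai}+O(\delta^{w_i+\gamma}),\qquad\lambda_{ai}=O(\delta^{w_i}).\]
The rank of the matrix $(\lambda_{ai}(x))$ is the dimension of the orbit of $x\in V$. If $a(\g)<d$, then all its $d\times d$ minors vanish, and \eqref{eq:minors} follows. So Proposition \ref{prop:volume} yields $a(\g)\geq d$. By Lemma \ref{lem:ab}, $\g$ is reductive and $d=n-\rk\g$.
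\end{proof}

\section{Normal forms up to flat terms}\label{sec:nf}

The two results of this section replace linearisation theorems in what follows. Neither of them involves a resolution.

\subsection{Semisimple ideals}

\begin{lemma}\label{lem:levi}
Let $\pi$ be a Poisson structure vanishing at $0$, and $\fs\subseteq\g$ a semisimple ideal. There are coordinates $(x,y)\in\fs^*\times\RR^m$ centred at $0$, with $\D_0x_a=a$ for $a\in\fs$, such that $N=\{x=0\}$ is invariant and the functions
\[\{x_a,x_b\}-x_{[a,b]},\qquad\{x_a,y_j\}\qquad(a,b\in\fs)\]
are flat along $N$. Here $x_a=\langle x,a\rangle$.
\end{lemma}

\begin{proof}
We use Whitehead's lemmas: $H^1(\fs,W)=H^2(\fs,W)=0$ for finite-dimensional $W$. Denote the Chevalley--Eilenberg differential by $\D_\fs$.

\emph{Step 1: the submanifold.} For $q\in M$ and $\varphi\in\Hom(\fs,\g)$, put $k_{ab}=\{\varphi a,\varphi b\}-\varphi[a,b]$, and define $\Phi(q,\varphi)=(\mu,\kappa)\in C^1(\fs,\g^*)\oplus C^2(\fs,\g)$ by
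\[\mu(a)=X_{\varphi a}(q),\qquad\kappa(a,b)=\D_qk_{ab}.\]
The zero set $\mathcal Z$ of $\Phi$ consists of the pairs for which $\varphi$ is a homomorphism $\fs\to\g_q$. It contains the point $o=(0,\text{inclusion})$. The Jacobi identity gives
\[[X_{\varphi a},X_{\varphi b}]-X_{\varphi[a,b]}-X_{k_{ab}}=0,\qquad\sum_{\text{cyclic}}\big(X_{\varphi a}k_{bc}+k_{a,[b,c]}\big)=0.\]
Evaluate the first equation, and the differential of the second, at $q$. Each term is then linear in $(\mu,\kappa)$, so we obtain an identity $\Psi_{(q,\varphi)}\Phi(q,\varphi)=0$, for a smooth family of linear maps $\Psi$. At $o$ we have
\[T_o\Phi(\xi,u)=(-\D_\fs\xi,\ \D_\fs u+S\xi),\qquad\Psi_o(\mu,\kappa)=(\D_\fs\mu,\ \D_\fs\kappa+S'\mu),\]
for some linear maps $S,S'$. Differentiating the identity gives $\Psi_o\circ T_o\Phi=0$. Whitehead's lemmas now show that $\ker\Psi_o=\mathrm{im}\,T_o\Phi$. They also show that $\ker T_o\Phi$ projects onto $(\g^*)^\fs=\fs^\circ$, with kernel $Z^1(\fs,\g)\simeq\fs$.

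Let $P$ be a projection onto $\mathrm{im}\,T_o\Phi$. Near $o$, the maps $\Psi$ are injective on $\ker P$, so $P\Phi=0$ implies $\Phi=0$. As $P\Phi$ is a submersion at $o$, the set $\mathcal Z$ is a manifold near $o$, with tangent space $\ker T_o\Phi$. The kernel of the differential of the projection $\mathcal Z\to M$ has dimension $\dim\fs$ at $o$. At nearby points it has at least this dimension, because it contains the vectors $(0,\varphi\circ\ad_a)$. So the projection has constant rank near $o$, and its local image is a submanifold $N$ with $T_0N=\fs^\circ$.

A vector $(\xi,u)$ tangent to $\mathcal Z$ at $(q,\varphi)$ satisfies $\partial_\xi X_{\varphi a}+X_{ua}=0$ at $q$. Pairing with $\varphi b\in\g_q$ gives $\langle\varphi[a,b],\xi\rangle=0$. Hence $\varphi(\fs)=(T_qN)^\circ$. It follows that $N$ is invariant, and that a local section of $\mathcal Z\to N$ through $o$ is an isomorphism of bundles of Lie algebras $N\times\fs\simeq(TN)^\circ$.

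\emph{Step 2: the coordinates.} Let $\mathcal I$ be the vanishing ideal of $N$. Choose $x_a\in\mathcal I$, linear in $a$, which induce this isomorphism, and complete them to coordinates $(x,y)$. The operators $\{x_a,\cdot\}$ make $\mathcal I^k/\mathcal I^{k+1}$ into the $\fs$-module $C^\infty(N)\otimes S^k\fs$, whose first and second cohomology vanish.

If the errors $\{x_a,x_b\}-x_{[a,b]}$ lie in $\mathcal I^k$, with $k\geq2$, they form a $2$-cocycle modulo $\mathcal I^{k+1}$. Correcting the $x_a$ by elements of $\mathcal I^k$ moves them into $\mathcal I^{k+1}$. By induction and Borel's lemma, we can make them flat along $N$. Next, if the functions $\{x_a,y_j\}$ lie in $\mathcal I^k$, with $k\geq1$, they form a $1$-cocycle modulo $\mathcal I^{k+1}$, which we remove by correcting $y_j$ by an element of $\mathcal I^k$. Another application of Borel's lemma concludes the proof.
\end{proof}

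\subsection{Propagation along contracting lines}

\begin{lemma}\label{lem:sternberg}
Let $C\subseteq D\subseteq Q$ be submanifolds, with $D$ a neighbourhood of the zero section in a real line bundle over $C$, and let $K\subseteq C$ be compact. Let $V_0$ be a vector field on $Q$ which restricts on $D$ to $-2$ times the Euler vector field.
\begin{enumerate}
\item[(i)] If $V-V_0$ is flat along $C$, then there is a diffeomorphism $\psi$ between neighbourhoods of $K$, equal to the identity to infinite order along $C$, such that $\psi^*V-V_0$ is flat along $D$.
\item[(ii)] Suppose that the flow of $V_0|_D$ is lifted to a linear flow on a vector bundle over $D$. Then an invariant section which is flat along $C$ vanishes near $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C'$ be a compact neighbourhood of $K$ in $C$, and $D'\subseteq D$ a closed disc bundle over $C'$. Multiply $V_0$ and $V$ by a compactly supported function equal to $1$ near $D'$, and denote their flows by $\phi_t^0$ and $\phi_t$. For $t\geq0$, the set $\phi^0_t(D')\subseteq D'$ lies within distance $O(e^{-2t})$ of $C'$. So anything flat along $C$ is $O(e^{-ct})$ on this set, for every $c>0$.

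By Gr\"onwall's inequality, a linear flow over $D'$ distorts norms at most exponentially in $t$. This proves (ii).

Likewise, the derivatives of $\phi^0_t$ and $\phi_t$ of any given order grow at most exponentially in $|t|$. Embed $Q$ in a Euclidean space and put $\psi_t=\phi_{-t}\circ\phi_t^0$. From
\[\partial_t\psi_t=T\phi_{-t}\circ(V_0-V)\circ\phi_t^0\]
we see that each derivative of $\psi_t$ converges uniformly on $D'$ as $t\to\infty$. We also see that $\psi_t$ equals the identity to infinite order along $C'$. Borel's lemma, followed by a tubular retraction onto $Q$, gives a smooth map $\psi$ whose jets along $D$ near $K$ are these limits. It is a diffeomorphism near $K$. Letting $t\to\infty$ in $\phi_s\circ\psi_{t+s}=\psi_t\circ\phi_s^0$ shows that $\phi_s\circ\psi$ and $\psi\circ\phi^0_s$ have the same jets along $D$, for $s\geq0$. Differentiating at $s=0$ gives (i).
\end{proof}

\section{The non-compact simple factors}\label{sec:factors}

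Together with Theorem \ref{thm:reductive}, the next result proves that the condition in part (1) of the Main Theorem is necessary.

\begin{theorem}\label{thm:factors}
If $L$ has a resolution, then every non-compact simple ideal of an isotropy Lie algebra is isomorphic to $\slt(\CC)$.
\end{theorem}

It is the combination of Propositions \ref{prop:sl2} and \ref{prop:sl2R}. An $\slt$-triple $(e,h,f)$ satisfies $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$.

\subsection{Centralisers of nilpotent elements}

\begin{lemma}\label{lem:centraliser}
Suppose that $\pi$ vanishes at $0$ and has a resolution. For any $\slt$-triple $(e,h,f)$ in $\g$, the centraliser $\g^e$ is reductive of rank $\rk\g$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:reductive}, $\g$ is reductive and $\pi$ has rank at most $2k:=\dim\g-\rk\g$. Apply Lemma \ref{lem:levi} to $\fs=[\g,\g]$. The Taylor series of $\pi$ at $0$ is $\pi_0+\pi'$, where $\pi_0$ is the linear Poisson structure of $\fs^*\times\RR^m\simeq\g^*$ and $\pi'$ involves only the $\partial_{y_j}$. The terms of $\pi^{k+1}=0$ with exactly two factors $\partial_{y_j}$ give $\pi_0^k\wedge\pi'=0$. Since $\pi_0^k\neq0$, the series $\pi'$ vanishes. So $\pi-\pi_0$ is flat at $0$.

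Identify $\fs^*$ with $\fs$ by the Killing form. Let $V_0$ and $V$ be the Hamiltonian vector fields of $x_h$ for $\pi_0$ and $\pi$. Then $V_0$ is given by $\dot x=[x,h]$, $\dot y=0$. Lemma \ref{lem:sternberg}(i) applies with $C=K=\{0\}$ and $D$ an interval in the line $\RR e$. As $V$ preserves $\pi$, the bivector field
\[\mathcal L_{V_0}(\psi^*\pi-\pi_0)=\mathcal L_{V_0-\psi^*V}\,\psi^*\pi\]
is flat along $D$. So the first jet of $\psi^*\pi-\pi_0$ along $D$ is invariant under the flow of $V_0$. It is flat at $0$, hence vanishes near $0$ by Lemma \ref{lem:sternberg}(ii). Therefore the isotropy Lie algebra of $\pi$ at $\psi(te)$ is isomorphic to $\g^e$, for small $t\neq0$. Now apply Theorem \ref{thm:reductive} at this point.
\end{proof}

\begin{proposition}\label{prop:sl2}
If $L$ has a resolution, then every non-compact simple ideal $\fs$ of an isotropy Lie algebra is isomorphic to $\slt(\RR)$ or $\slt(\CC)$.
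\end{proposition}

\begin{proof}
Choose a restricted root of $\fs$ of maximal length, and an $\slt$-triple in which $h$ is its coroot \cite[Proposition 6.52]{Knapp}. The eigenvalues of $\ad_h$ lie in $\{0,\pm1,\pm2\}$; denote the eigenspaces by $\fs_j$. Then $\fs^e=\fc\oplus\fs_1\oplus\fs_2$, where $\fc$ is the centraliser of the triple. By Lemma \ref{lem:centraliser}, $\fs^e$ is reductive of rank $\rk\fs$. So its nilpotent ideal $\fs_1\oplus\fs_2$ is central.

For the Killing form, the pairing $(a,b)\mapsto\langle f,[a,b]\rangle=\langle[f,a],b\rangle$ is nondegenerate on $\fs_1$. Hence $\fs_1=0$, and
\[\fs=\fc\oplus\fs_2\oplus[f,\fs_2]\oplus[f,[f,\fs_2]].\]
The subalgebra $\fc$ commutes with the other three summands. It is therefore a proper ideal, so $\fc=0$. It follows that $\fs^e=\fs_2$ is abelian, and that $\dim\fs=3\dim\fs_2=3\rk\fs$. Thus every positive root of $\fs\otimes\CC$ is simple, and $\fs\otimes\CC$ is a sum of copies of $\slt(\CC)$. Since $\fs$ is simple and non-compact, the claim follows.
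\end{proof}

\subsection{An index obstruction}

\begin{proposition}\label{prop:sl2R}
If $L$ has a resolution, then no isotropy Lie algebra has an ideal isomorphic to $\slt(\RR)$.
\end{proposition}

\begin{proof}
Suppose that $\pi$ vanishes at $0$, has a resolution $p$, and that $\fs\simeq\slt(\RR)$ is an ideal of $\g$. We will extract from $p$ a resolution of a planar saddle, and show that this cannot exist.

\emph{Step 1: reduction to leaves of dimension two.} Let $N$ be the invariant submanifold of Lemma \ref{lem:levi}. Choose a point of $N$ at which the rank of $\pi|_N$ is maximal, and apply the splitting theorem there. After passing to the transversal, we may assume that $\pi$ vanishes on a submanifold $N$ of codimension three, with conormal Lie algebra $\fs$. Then $\g=\fs\oplus\RR^m$, and $\tilde\F$ has dimension two by Theorem \ref{thm:reductive}.

Lemma \ref{lem:levi}, applied at the new origin, gives coordinates $(e,h,f,y)$, where we use the same letters for an $\slt$-triple and for the corresponding functions. The brackets $\{h,e\},\{h,f\},\{e,f\}$ generate the ideal $(e,h,f)$ near $0$, and they vanish on $N$. So $N=\{e=h=f=0\}$, and the coefficients of $\pi$ generate exactly this ideal.

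\emph{Step 2: factorisation through the blowup.} Let $Y_1,Y_2$ be a local frame of $T\tilde\F$, and $g=\omega(Y_2,Y_1)$. By \eqref{eq:omega}, for functions $u_1,u_2$ on $M$,
\begin{equation}\label{eq:bracket}
p^*\{u_1,u_2\}=g\,\Delta,\qquad\text{where}\quad\tilde X_{u_1}\wedge\tilde X_{u_2}=\Delta\,Y_1\wedge Y_2.
\end{equation}
At each point, $\Delta\neq0$ for some pair of coordinate functions. So locally $p^*e,p^*h,p^*f$ generate the principal ideal $(g)$. In particular $g\neq0$ on the dense set $p^{-1}(U\setminus N)$, and it follows that $p^*(e,h,f)=g\cdot c$ for a smooth, nowhere vanishing map $c$ to $\RR^3$. Hence $p$ factors through a smooth map $p_1\colon\tilde M\to\blup(M,N)$. This is again a modification, and by density it relates the two lifts of any vector field in $\F$.

On the blowup we use the coordinates
\[u=e,\qquad s=h/e,\qquad v=(h^2+4ef)/e^2,\qquad y,\]
and we work near their origin. Up to terms which are flat along $u=0$,
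\[X_e=-2\partial_s,\qquad X_h=2u\partial_u-2s\partial_s-4v\partial_v.\]
Over this chart, both $g$ and $p^*\{h,e\}$ are invertible multiples of $p_1^*u$. By \eqref{eq:bracket}, $\tilde X_h$ and $\tilde X_e$ are linearly independent there.

The vector field $X_e$ is transverse to $T=\{s=0\}$. By Lemma \ref{lem:slice}, $p_1$ restricts to a modification $\tilde T\to T$. The vector field $X=X_h-(X_hs/X_es)X_e$ is tangent to $T$, where it equals
\[2u\partial_u-4v\partial_v+O(u^2).\]
It lifts to a vector field $\tilde X$ on $\tilde T$ without zeros.

\emph{Step 3: the index.} Regard $u,v,y$ as functions on $\tilde T$. By Sard's theorem, $y$ has a regular value $y^0$ close to $0$. By properness, $y$ is a submersion on the preimage of a neighbourhood of $(0,0,y^0)\in T$. Choose vector fields $W_j$ there with $W_jy_i=\delta_{ij}$, and set $Y=\tilde X-\sum_j(\tilde Xy_j)W_j$. Since $\tilde Xy_j=O(u^2)$, over a smaller neighbourhood $Y$ has no zeros and satisfies
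\[Yy=0,\qquad Yu=2u+O(u^2),\qquad Yv=-4v+O(u^2).\]
Choose small $0<a<b$, and $y^1$ close to $y^0$, such that the four points $(\pm a,\pm b,y^1)$ lie in the dense open set over which $\tilde T\to T$ is a diffeomorphism. Then
\[\Sigma=\{|u|\leq a,\ |v|\leq b,\ y=y^1\}\subseteq\tilde T\]
is a compact surface with exactly four corners. The vector field $Y$ is tangent to it. It points strictly outwards along $|u|=a$, and strictly inwards along $|v|=b$.

The preimage of each side of the rectangle is a compact $1$-manifold with exactly two boundary points, so it consists of one arc and some circles. The four arcs form a closed curve, contained in one component $\Sigma_0$ of $\Sigma$. The inward part $\partial_{\mathrm{in}}\Sigma_0$ of the boundary consists of two arcs and some circles. By Morse's form of the Poincar\'e--Hopf theorem \cite{Morse}, the sum of the indices of $Y$ on $\Sigma_0$ equals
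\[\chi(\Sigma_0)-\chi(\partial_{\mathrm{in}}\Sigma_0)=\chi(\Sigma_0)-2.\]
This is negative, because a connected compact surface with non-empty boundary has $\chi\leq1$. But $Y$ has no zeros, a contradiction.
\end{proof}

\section{Construction of resolutions}\label{sec:constr}

In this section we show that there are no further local obstructions.

\begin{theorem}\label{thm:existence}
Let $\pi$ be a Poisson structure vanishing at $0\in\RR^n$, whose isotropy Lie algebra $\g$ is a sum of a compact Lie algebra and copies of $\slt(\CC)$. If $\pi$ has rank at most $n-\rk\g$ near $0$, then it has a resolution over a neighbourhood of $0$.
\end{theorem}

If all isotropy Lie algebras have the same rank, then the bound on the rank of $\pi$ holds, because $\dim\g_q\geq\rk\g_q$. So this theorem completes the proof of part (1) of the Main Theorem.

\subsection{Compact factors}\label{sub:compact}

Let $\fk$ be compact, and identify $\fk^*$ with $\fk$ by an invariant inner product. The maximal abelian subalgebras form a single compact orbit in a Grassmannian. Let
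\[\hat\fk=\{(\xi,\ft)\colon\ft\subseteq\fk\text{ maximal abelian},\ \xi\in\ft\}\]
be the tautological bundle over this orbit. The projection $\hat\fk\to\fk$ is proper and analytic. It is a diffeomorphism over the regular elements, which are dense in each $\ft$. The adjoint action lifts, and the stabiliser of $(\xi,\ft)$ has Lie algebra $\ft$. So $\hat\fk$ is a resolution of $\fk^*$ of finite order. This is the Weyl resolution of \cite{CFM}.

We use the following special case of \cite[Theorem 1.1]{MZ}.

\begin{theorem}[Monnier--Zung]\label{thm:MZ}
Let $\pi$ be a smooth Poisson structure vanishing at $0$, and $\fk\subseteq\g$ a compact semisimple ideal. There are smooth coordinates $(x,y)\in\fk^*\times\RR^m$ centred at $0$, with $\D_0x_a=a$, such that $\{x_a,x_b\}=x_{[a,b]}$ and $\{x_a,y_j\}=0$ for all $a,b\in\fk$.
\end{theorem}

\subsection{The spiral blowup}

Let $\mathbb M$ be the M\"obius band, the quotient of $\RR\times(\RR/2\pi\mathbb Z)$ by $(s,\theta)\sim(-s,\theta+\pi)$. The map
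\[\sigma\colon\mathbb M\to\CC,\qquad\sigma(s,\theta)=s\,e^{-1/s^2}e^{i(\theta+1/s^2)},\]
extended by zero to $s=0$, is smooth and proper, and it is a diffeomorphism over $\CC\setminus\{0\}$.

Let $D$ be a closed submanifold of a manifold $B$, given as the zero set of a submersion $w\colon\Omega\to\CC$ on a neighbourhood $\Omega$. The \emph{spiral blowup} of $B$ along $w$ is obtained by replacing $\Omega$ with the fibre product $\Omega\times_\CC\mathbb M$. It is a modification of $B$, which near $D$ is locally isomorphic to $\sigma\times\mathrm{id}$. Its purpose is to turn dilations normal to $D$ into rotations.

\begin{lemma}\label{lem:spiral}
Let $X$ be a vector field on $B$ such that, locally near $D$,
\begin{equation}\label{eq:conformal}
Xw=\mu w+\nu\bar w^2
\end{equation}
with smooth complex functions $\mu,\nu$. Then $X$ lifts to the spiral blowup. Over a point of $D$ at which $\mu$ is real, the $\partial_\theta$-component of the lift equals $\mu$.
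\end{lemma}

\begin{proof}
Complete $w$ to local coordinates. The components of $X$ along the other coordinates lift by composition. For $s\neq0$ we have
\[\frac{\D\sigma}{\sigma}=\frac{s^2+2}{s^3}\,\D s+i\Big(\D\theta-\frac2{s^3}\,\D s\Big).\]
Writing $Xw/w=\alpha+i\beta$, the two remaining components of the lift are therefore
\[\dot s=\frac{s^3}{s^2+2}\,\alpha,\qquad\dot\theta=\beta+\frac2{s^2+2}\,\alpha.\]
Now $\alpha+i\beta=\mu+\nu\,se^{-1/s^2}e^{-3i(\theta+1/s^2)}$ extends smoothly to $s=0$, with value $\mu$.
\end{proof}

\begin{example}\label{ex:sl2C}
Let $\fs=\slt(\CC)$, and identify $\fs^*$ with $\fs$ by the form $\mathrm{Re}\,\mathrm{tr}(xa)$. The Hamiltonian vector field $X_a$ of $a\in\fs$ is $\dot x=[x,a]$. With $|x|^2=\mathrm{tr}(xx^*)$, the function
\begin{equation}\label{eq:v}
v=\frac{\det x}{|x|^2}
\end{equation}
is smooth on the real projective space $\PP(\fs)$, and hence on $\blup(\fs,\{0\})$. Its zeros in $\PP(\fs)$ are the nilpotent lines, and it is a submersion there. As $\det$ is invariant, the lift of $X_a$ to the blowup satisfies $X_av=-\lambda v$, where $\lambda=X_a(|x|^2)/|x|^2$ is smooth and real. So $X_a$ lifts further to the spiral blowup $\tilde\fs$ along $v$.

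Suppose that this lift vanishes at a point lying over the real line $\RR x$. Then $[x,a]=cx$ with $c\in\RR$. If $c\neq0$, then $x$ is nilpotent and Lemma \ref{lem:spiral} gives $\dot\theta=-2c\neq0$. Hence $c=0$, which means that $a\in\CC x$. So all orbits in $\tilde\fs$ have dimension at least four, and by density exactly four. Thus $\tilde\fs$ is a resolution of $\slt(\CC)^*$. The nilpotent lines in the divisor give rise to a compact leaf covered by $\CC^2\setminus\{0\}$, that is, to a Hopf surface.

Taking products with $\hat\fk$, we obtain global resolutions of the duals of all Lie algebras in part (1) of the Main Theorem.
\end{example}

\subsection{The nilpotent cone of a nonlinear Poisson structure}

Let $\pi$ vanish at $0$, and let $\fs\simeq\slt(\CC)$ be an ideal of $\g$. Take $(x,y)$ and $N$ as in Lemma \ref{lem:levi}, and view $x$ as a map to $\fs$. Formula \eqref{eq:v} defines a function $v$ on $\blup(M,N)$. Let $C$ be its zero set inside the divisor. The lift $\tilde X$ of any $X\in\F$ is tangent to the divisor, so
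\[\lambda_X:=\tilde X(|x|^2)/|x|^2\]
is a smooth real function on the blowup. The set $\{v=0\}$ need no longer be invariant, so we correct $v$.

\begin{lemma}\label{lem:cone}
After shrinking $M$, there is a complex-valued submersion $w$ on a neighbourhood of $C$ with the following properties.
\begin{enumerate}
\item[(i)] The zero set $D$ of $w$ is closed in $\blup(M,N)$ and meets the divisor in $C$. The difference $w-v$ is flat along $C$.
\item[(ii)] For each $X\in\F$, the lift $\tilde X$ satisfies \eqref{eq:conformal}, with $\mu=-\lambda_X$ on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_0=\{v=0\}$. This is a neighbourhood of the zero section in the tautological line bundle over $C$. Let $K\subseteq C$ be the compact set of points over $0\in M$.

The $\fs$-valued function $\tau=[x,x^*]/|x|^2$ is smooth on the blowup, and so is the vector field $V_0$ given by
\[\dot x=[x,\tau],\qquad\dot y=0.\]
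A nilpotent $x$ is unitarily conjugate to a strictly upper triangular matrix, and one computes $[x,\tau]=-2x$. So $V_0$ restricts on $D_0$ to $-2$ times the Euler vector field. Moreover, $V_0v$ is a real multiple of $v$.

Let $A$ be the pullback of $T^*M$ to the blowup, with its structure of action Lie algebroid, and let $\rho$ be its anchor. Write $\tau=\sum_i\tau_ia_i$ in a real basis of $\fs$, and put
\[V=\rho\Big(\sum_i\tau_i\,\D x_{a_i}\Big)=\sum_i\tau_i\tilde X_{x_{a_i}}.\]
By Lemma \ref{lem:levi}, $V-V_0$ is flat along the divisor. Let $\psi$ be given by Lemma \ref{lem:sternberg}(i), and near $K$ set $w=v\circ\psi^{-1}$ and $D=\psi(D_0)$. Then $w-v$ is flat along $C$. Since $\psi^*V-V_0$ is flat along $D_0$, the flow of $V$ preserves $D$, and it preserves the complex structure $j$ which $\D w$ induces on the normal bundle $\nu_D$. Also, $V|_D$ is conjugate to $V_0|_{D_0}$, so Lemma \ref{lem:sternberg}(ii) applies to it. As $V$ is the anchor of a section, its flow is covered by a flow of automorphisms of $A$.

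By Lemma \ref{lem:levi}, $X(\det x)$ is flat along $N$ for each $X\in\F$. Therefore
\begin{equation}\label{eq:flat}
\tilde Xw+\lambda_Xw\quad\text{is flat along }C.
\end{equation}
The anchor induces a section of $\Hom(A|_D,\nu_D)$ which is invariant under the flow. Its components are the functions $\tilde Xw|_D$, which are flat along $C$ by \eqref{eq:flat}. By Lemma \ref{lem:sternberg}(ii) it vanishes near $K$. So there all $\tilde X$ are tangent to $D$.

The Lie derivative now defines a representation $\nabla$ of $A|_D$ on $\nu_D$. The section $\nabla j$ of $\Hom(A|_D,\mathrm{End}(\nu_D))$ is invariant under the flow. Up to a constant factor, its components are the functions $\partial_{\bar w}(\tilde Xw)|_D$, which are again flat along $C$ by \eqref{eq:flat}. So they vanish near $K$ as well. Taylor's formula in $(w,\bar w)$ gives \eqref{eq:conformal}, and \eqref{eq:flat} gives the value of $\mu$ on $C$.

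Finally, $D$ contains $C$ near $K$ and is transverse to the divisor. So in a small compact neighbourhood $\Omega'$ of $K$, it meets the divisor exactly in $C$. The closed sets $D\cap\partial\Omega'$ and $C\setminus\mathrm{int}\,\Omega'$ do not meet the fibre over $0$. By properness, they are removed by shrinking $M$. Restricting $w$ to $\mathrm{int}\,\Omega'$ then gives (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}

Write $\g=\fk\oplus\fs_1\oplus\dots\oplus\fs_l\oplus\fz$, with $\fk$ compact semisimple, $\fs_i\simeq\slt(\CC)$, and $\fz$ the centre. Let $x^0\colon M\to\fk$ be given by Theorem \ref{thm:MZ}, and $x^i\colon M\to\fs_i$ by Lemma \ref{lem:levi}. Their differentials at $0$ are independent, so we can complete them to a chart with values in $\fk\times\fs_1\times\dots\times\fs_l\times\fz^*$. Let $B$ be the preimage of $M$ in
\[\hat\fk\times\blup(\fs_1,\{0\})\times\dots\times\blup(\fs_l,\{0\})\times\fz^*.\]

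Every $X\in\F$ lifts to $B$. Indeed, by Theorem \ref{thm:MZ}, its $\fk$-component is a combination of adjoint vector fields with coefficients in $C^\infty(M)$. Its $\fs_i$-component is such a combination of linear vector fields on $\fs_i$, because $N_i=\{x^i=0\}$ is invariant. On the fibre of $B$ over $0$, the lift depends only on the values of these coefficients at $0$. So for $a\in\g$, the lift of $X_a$ is given on this fibre by the adjoint action on the points $(\ft,\RR\xi_1,\dots,\RR\xi_l)$.

Let $w_i$ be the function of Lemma \ref{lem:cone} for $\fs_i$, pulled back along $B\to\blup(M,N_i)$, and let $v_i$ be the corresponding function \eqref{eq:v}. At a point over $0$ with $w_i=0$, we have $\D w_i=\D v_i$. Since the $v_i$ depend on different factors of $B$, those $w_i$ which vanish at a given point over $0$ form a submersion there. By properness, this holds on all of $B$ after shrinking $M$. So the fibre product $\tilde M$ of the spiral blowups of $B$ along $w_1,\dots,w_l$ is smooth, and $\tilde M\to B$ is locally isomorphic to $\sigma\times\dots\times\sigma\times\mathrm{id}$. The composition $p\colon\tilde M\to M$ is a modification. By Lemma \ref{lem:cone}(ii), and Lemma \ref{lem:spiral} applied to each factor $\sigma$, all of $\F$ lifts to $\tilde M$.

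Let $a=a_0+a_1+\dots+a_l+a_\fz\in\g$, and suppose that $\tilde X_a$ vanishes at a point of $p^{-1}(0)$ lying over $(\ft,\RR\xi_1,\dots,\RR\xi_l)$. Then $a_0\in\ft$ and $[\xi_i,a_i]=c_i\xi_i$ with $c_i\in\RR$. If $c_i\neq0$, then $\xi_i$ is nilpotent, so $w_i=0$ at the point and $\dot\theta_i=-2c_i\neq0$. This is impossible, and hence
\[a\in\ft\oplus\CC\xi_1\oplus\dots\oplus\CC\xi_l\oplus\fz.\]
This space has dimension $\rk\g$. So the lifts of $\F$ span a space of dimension at least $n-\rk\g$ at each point of $p^{-1}(0)$. By properness, the same holds on $\tilde M$ after shrinking $M$. The opposite inequality holds on a dense set by hypothesis, and therefore everywhere. Thus $p$ is a resolution.\qed

\section{Resolutions of finite order}\label{sec:finite}

It remains to prove parts (2) and (3) of the Main Theorem. The key point is that a modification of finite order cannot turn a dilation into a rotation.

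\begin{proposition}\label{prop:fixed}
Let $p\colon\tilde M\to M$ be a modification of finite order. Let $X$ be a vector field which vanishes at $q$ and has a lift $\tilde X$. If the linear part of $X$ at $q$ has only real eigenvalues, then every non-empty closed $\tilde X$-invariant subset of $p^{-1}(q)$ contains a zero of $\tilde X$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:fixed}}

We need a classical inequality for vanishing orders, which goes back to Tougeron \cite{Tou}. Let $J$ be the Jacobian determinant of $p$ in charts around $z$ and $q=p(z)$. Then, for every function $f$,
\begin{equation}\label{eq:order}
\ord_z(p^*f)\leq(1+\ord_zJ)\,\ord_qf.
\end{equation}
Indeed, by Cramer's rule $J\cdot p^*(\partial_if)$ is a smooth combination of the partial derivatives of $p^*f$. Hence $\ord_z(p^*f)\leq1+\ord_zJ+\ord_zp^*(\partial_if)$, and \eqref{eq:order} follows by induction on $\ord_qf$. In particular, a composition of modifications of finite order has finite order.

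Since $p^{-1}(q)$ is compact, the given subset contains a minimal non-empty closed invariant set $S$. Let $\mathcal I_q$ and $\mathcal I_z$ denote the vanishing ideals of $q$ and of $z\in S$. For $k\geq1$, put
\[R_k=C^\infty(M)/\mathcal I_q^k,\qquad E_k(z)=\ker\big(p^*\colon R_k\to C^\infty(\tilde M)/\mathcal I_z^k\big).\]
The flow of $X$ acts linearly on the finite-dimensional space $R_k$, and $z\mapsto E_k(z)$ is equivariant. The subset of $S$ on which $\dim E_k$ is maximal is closed and invariant, so it is all of $S$. Therefore $E_k$ is a continuous map from $S$ to a Grassmannian, and its image is a minimal set.

The operator $X$ on $R_k$ has real eigenvalues. So the Pl\"ucker coordinates of a trajectory in the Grassmannian are linear combinations of functions $t^je^{\lambda t}$ with $\lambda\in\RR$, and the trajectory converges to a fixed point. Hence the minimal set $E_k(S)$ is a fixed point. Thus $X$ preserves $E_k(z)$ for all $k$ and all $z\in S$, which means that
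\[\ord_z(\tilde Xp^*f)\geq\ord_z(p^*f)\qquad\text{for all }f.\]

Suppose that $\tilde X(z)\neq0$, and choose coordinates centred at $z$ with $\tilde X=\partial_1$. The last inequality says that the lowest homogeneous term of each $p^*f$ is a polynomial in the other $n-1$ coordinates, where $n=\dim M$. Consequently
\[\dim R_k/E_k(z)=O(k^{n-1}).\]
On the other hand, by \eqref{eq:order}, the polynomials of degree less than $k/(1+\ord_zJ)$ inject into $R_k/E_k(z)$. Their dimension grows like $k^n$, a contradiction. So $\tilde X(z)=0$.\qed

\subsection{Proof of parts (2) and (3) of the Main Theorem}

\noindent\emph{(a) $\Rightarrow$ (c).} By Theorem \ref{thm:reductive}, the isotropy Lie algebras are reductive of the same rank. Reduce to a Poisson structure vanishing at $0$. If $\g$ is not compact, it contains an $\slt$-triple $(e,h,f)$, and $\ad_e$ and $\ad_h$ have real eigenvalues. By Proposition \ref{prop:fixed}, the zero set of $\tilde X_e$ in $p^{-1}(0)$ is non-empty. It is invariant under $\tilde X_h$, because $[\tilde X_h,\tilde X_e]=2\tilde X_e$ at all points of $p^{-1}(0)$. Applying the proposition again, we find a point $z$ with $e,h\in\ker\rho_z$. But $\ker\rho_z$ is abelian by Lemma \ref{lem:lift}, a contradiction.

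\medskip
\noindent\emph{(c) $\Rightarrow$ (d).} After splitting, apply Theorem \ref{thm:MZ} to $\fk=[\g,\g]$. Then $\pi=\pi_\fk+\pi'$, where $\pi_\fk$ is the linear Poisson structure in $x$ and $\pi'$ involves only the $\partial_{y_j}$. The rank of $\pi$ is the sum of the ranks of the two terms, and by (c) it is at most $n-\rk\g=\dim\fk-\rk\fk$. So $\pi'$ vanishes wherever $x$ is regular, and hence everywhere. Thus $\pi$ is the linear Poisson structure of $\g^*$.

\medskip
\noindent\emph{(d) $\Rightarrow$ (b).} Regard $Z$ as an open subset of a torus. Then (d) shows that $\F$ is locally isomorphic to the foliation generated by an action of a compact connected Lie group $G$. For any singular foliation with this property, let $N$ be the closed set on which the leaves have minimal dimension. By the slice theorem, near a point of $N$ the local model is $G\times_HW$, with $W$ a representation of the stabiliser $H$, and $N$ corresponds to $G\times_HW^{\mathfrak h}$. So $N$ is an invariant submanifold, possibly with components of different dimensions. Unless the foliation is regular, none of them is open, because $M$ is connected.

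The foliation lifts to $\blup(M,N)$, where it is again locally generated by compact group actions. Since $H$ is compact, a line in $W/W^{\mathfrak h}$ preserved by $\mathfrak h$ would be fixed pointwise, and there is no such line. So the stabilisers of points in the divisor have dimension less than $\dim H$, and the minimal leaf dimension has increased. After at most $\dim M$ such steps the foliation is regular.

\medskip
\noindent\emph{(b) $\Rightarrow$ (a).} In the standard charts, the Jacobian of a blowdown map is a monomial. By \eqref{eq:order}, a composition of blowdown maps has finite order.

\medskip
\noindent\emph{Part (3).} Let $r$ be the common rank, and regard $\hat M$ as a subset of the Grassmann bundle $\mathrm{Gr}_r(T^*M)$. The maximal abelian subalgebras of the centraliser of $\xi\in\fk$ are those of $\fk$ which contain $\xi$. So in the local model (d), $\hat M$ corresponds to $\hat\fk\times Z$. By Subsection \ref{sub:compact}, $\hat M$ is a closed submanifold of $\mathrm{Gr}_r(T^*M)$, and $\hat M\to M$ is a resolution of finite order.

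Now let $p\colon\tilde M\to M$ be any resolution. By Theorem \ref{thm:reductive}, $\ker\rho$ is a subbundle of $p^*T^*M$ of rank $r$. By Lemma \ref{lem:lift}, its fibre at $z$ is an abelian subalgebra of $\g_{p(z)}$. As $\g_{p(z)}$ is compact of rank $r$, this subalgebra is maximal abelian. Therefore
\[\tilde M\longrightarrow\hat M,\qquad z\longmapsto(p(z),\ker\rho_z)\]
is a smooth map over $M$. It is unique, because it is determined on the dense set over which both projections are diffeomorphisms.\qed

\end{document}
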